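# Phase transitions in 2D multistable mechanical metamaterials at minimal energy via weak remote driving

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations by Jiao et al. show that colliding pulses can nucleate a new phase inside a multistable lattice of rotating squares. The impacts must exceed a critical amplitude, and both this amplitude and the input energy grow with the size of the sample. We prove, for the same nonlinear model, that neither restriction is intrinsic. Arbitrarily weak forces on one boundary square can produce any state of a sample of any size, and the infimum of the energy supplied is exactly the static barrier. In a periodic lattice, a weak drive of the same optimal cost makes the first nucleus appear at any prescribed site. Perimeter forces give the same control of location in any finite sample. The cost of nucleation is bounded independently of distance. Under an explicit condition on the hinges, so is the cost of transforming the whole sample.

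---

Multistable mechanical metamaterials change shape through transition waves, which release the energy stored in their units [1–3]. To use this for reconfiguration, one needs to start a transition at a chosen place, preferably without putting an actuator there.

Lattices of rotating squares are a natural setting, because they also carry vector solitons [4]. Jiao, Shu, Tournat, Yasuda and Raney [5] found numerically that two such pulses can create a critical nucleus where they collide, and that their timing moves the nucleation site. The pulses spread as they travel, so the required amplitude and input energy increase with the diameter of the sample (Fig. S10 of their arXiv version).

Remote switching has also been achieved in chains, by collisions of solitons [6] or transition waves [7], by shaped boundary pulses [8], and by phonons that depin a front [9]. This work rests on experiments and simulations. To our knowledge, the least energy, amplitude and number of actuators needed in two dimensions have not been determined.

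Here, we address these questions analytically for the model of [5], with no continuum or small-amplitude approximation. First, we find the exact cost of driving the lattice between any two states from a single square. Second, we show that the site of the first nucleus can be prescribed at no extra cost. Finally, we bound these costs independently of size.

Several ingredients are known. Recurrence and a Lie bracket condition imply controllability [10–13], and recurrence is closely tied to control by small inputs [14]. Bracket conditions have been propagated through oscillator networks [15,16], and we borrow from [15] the separation of neighbors by a Vandermonde argument. Energy-conserving rotations of momenta appear in [17]. The comparison of supplied and stored energy goes back to Willems [18]. Our contributions are the bracket condition for rotating squares driven at one site, the resulting exact cost, a symmetry argument that fixes the first nucleation site, and the size-independent bounds.

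## Energy barriers in multistable rotating squares

Label the squares by $j=n+im$ and set $\sigma_j=(-1)^{n+m}$. Square $j$ has displacement $\xi_j\in\mathbb C$ and rotation $\theta_j$, measured from the initial Phase *C*. For the hinge $h$ between $j$ and $k=j+d$, with $d\in\{\pm1,\pm i\}$, define the gap and the hinge angle by

$$g_h=1+\bar d\,(\xi_k-\xi_j)-z_j-z_k,\qquad y_h=\theta_j+\theta_k,\qquad z_j=\frac{e^{-i\sigma_j(\theta_0+\theta_j)}}{2\cos\theta_0}.$$

With $q_j=(\xi_j,\theta_j)$ and mass matrix $\mathsf m=\mathrm{diag}(1,1,\beta^{-2})$ for each square, the energy is

$$H=\tfrac12\dot q\cdot\mathsf m\dot q+V,\qquad V=\sum_h\Big[\tfrac12(\mathrm{Re}\,g_h)^2+\tfrac12K_1(\mathrm{Im}\,g_h)^2+w(y_h)\Big].\tag{1}$$

The hinge potential combines a torsional spring with two Morse potentials:

$$w(y)=\tfrac12K_2y^2+c_1y+c_0+\sum_{\lambda=\pm\alpha,\pm2\alpha}A_\lambda e^{\lambda y}.\tag{2}$$

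These expressions give the dimensionless equations of motion of [5]. We assume that $K_1,K_2,\alpha,\beta,A_{\pm2\alpha}>0$, that $A_\alpha\ne0$, that $0<\theta_0<\pi/2$, and that $w(0)=w'(0)=0<w''(0)$. As in the simulations of [5] before nucleation, there is no damping.

A *state* is $Z=(q,\dot q)$, and the *rest state* is $Z=0$. We identify configurations that differ by a uniform translation or by $\theta_j\mapsto\theta_j+2\pi\sigma_j$ for all $j$. The sets $\{H\le E\}$ are then compact.

A *drive* is a piecewise continuous vector $F(t)$ of forces and torques on a set $A$ of squares. Its cost is the supplied energy

$$W=\int\max\{F\cdot\dot q_A,\,0\}\,dt,$$

so energy that flows back to the source earns no credit.

The *barrier* $B(Z,Z')$ is the infimum of $\max H$ over continuous paths of states from $Z$ to $Z'$. Between two states of zero velocity, it is the usual mountain-pass level of $V$.

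## Initiating phase transitions via weak remote driving

### Driving a single boundary square

We consider two geometries.

- **Free sample.** Each column of squares is contiguous, and consecutive columns share at least two rows. Examples are rectangles and discs centered on a void. The set $A$ is the single lowest square of the leftmost column.
- **Periodic sample.** The lattice is $N\times N$ with $N\ge6$ even, and $A$ consists of three adjacent columns.

**Theorem 1.** *In either geometry, let $Z,Z'$ be any two states and let $\varepsilon,\eta>0$. There is a drive on $A$ with $|F|\le\eta$ that carries $Z$ exactly to $Z'$, keeps $H<B(Z,Z')+\varepsilon$, and has*

$$W<B(Z,Z')-H(Z)+\varepsilon .$$

*Every drive from $Z$ to $Z'$, even one acting on all squares, has $W\ge B(Z,Z')-H(Z)$.*

There is therefore no critical amplitude. One boundary square can create a nucleus anywhere, and can write or erase any stable pattern of phases. It does so as cheaply as actuators placed on every square.

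The drive first raises the energy to just above the barrier. It then steers with forces that do no work, and finally withdraws any excess energy (SI, Sections 2 and 3).

### Nucleation at a prescribed site

Theorem 1 fixes the final state, but it does not exclude nucleation elsewhere on the way. Such an event could launch an unwanted transition wave. We now exclude it.

Fix a nonempty set $S$ of hinges and a threshold $y_c>0$. A *copy* of $S$ is its image under the group generated by translations with $n+m$ even and quarter turns about a square. These maps preserve (1), and they act transitively on the hinges and on the $2\times2$ building blocks.

A copy is *complete* when $y_h\ge y_c$ on all its hinges. Taking $S$ to be the four hinges of a building block expresses the critical-angle criterion of [5]. The larger nuclei found there correspond to other choices of $S$.

Let $E_S$ be the infimum of $\max V$ over paths from $q=0$ to configurations with a complete copy. Every drive that forms a complete copy from rest has $W\ge E_S$.

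**Theorem 2.** *In a periodic sample, fix any copy $S_*$ of $S$ and any $\varepsilon,\eta>0$. There is a drive on $A$, starting from rest, with $|F|\le\eta$ and $W<E_S+\varepsilon$, and a time $T$ such that:*

1. *no copy of $S$ is complete before $T$;*
2. *$S_*$ is complete at $T$, and every other copy complete at $T$ shares a hinge with $S_*$.*

*The drive is switched off before $T$.*

The energy is thus delivered by weak waves that converge on the target, at any distance from $A$. The last hinge crosses its threshold at nonzero speed. The same event therefore occurs under sufficiently small errors in the waveform or sufficiently weak damping (SI, Section 4).

**Corollary 3.** *In any finite sample, of any shape, forces on the boundary squares can produce conclusions 1 and 2 for any copy $S_*$ contained in the sample. If $S$ is one hinge and $w\ge0$ on $(-\infty,y_c]$, the net work done on the sample stays below $E_S+\varepsilon$. Here $E_S$ refers to any periodic lattice that holds the sample with three columns and one row to spare.*

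*Proof.* Place the sample in that periodic lattice, away from $A$, and apply Theorem 2. Record the forces and torques exerted by the hinges that leave the sample. Applying them to the isolated sample reproduces its motion, by uniqueness of solutions.

The net work equals the energy inside the sample, which is $H$ minus the energy of the remaining squares and hinges. Under the stated condition, that remainder is nonnegative up to time $T$. ∎

### Effects of distance on the cost of nucleation

Define

$$e(\theta)=1-\frac{\cos(\theta_0+\theta)}{\cos\theta_0},\qquad s(\theta)=\frac{\sin(\theta_0+\theta)-\sin\theta_0}{\cos\theta_0}.$$

Let Phase *R* have $\theta_j=\theta_R>0$ and all gaps zero. Write $\Delta=-w(2\theta_R)$ for its depth and $e_R=e(\theta_R)$ for its misfit strain.

**Proposition 4.** *(a) For fixed $S$ and $y_c$, the barrier $E_S$ lies between two positive constants independent of $N$. For a building block,*

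$$E_S\le\max_{0\le\theta\le y_c/2}\big[3e(\theta)^2+K_1s(\theta)^2+4w(2\theta)+8w(\theta)\big].\tag{3}$$

*The same bound holds for the barrier to rotating any interior block of a free sample through $y_c/2$.*

*(b) Suppose that*

$$\Delta>\frac{K_1e_R^2}{2(1+K_1)}.\tag{4}$$

*Then there are constants $\bar E$ and $C$, depending only on the material, with the following properties.*

- *If $S$ is the set of hinges of an $\ell\times\ell$ block, $y_c\le2\theta_R$ and $N\ge C\ell$, then $E_S\le\bar E$, for every $\ell$.*
- *For all sufficiently large discs, or rectangles of fixed aspect ratio, the barrier from Phase C to Phase R of the entire sample is at most $\bar E$.*

Combined with Theorem 1, this shows that one boundary square can transform an arbitrarily large sample for a fixed amount of energy.

For $K_1=0.2$, $\theta_0=25^\circ$ and $\theta_0+\theta_R=45^\circ$, the right side of (4) is $4.0\times10^{-3}$. This is about one sixth of the Morse depth implied by the fitted values in [5]. The comparison is only indicative, since $\Delta$ also depends on the position of the Morse wells.

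## Conclusion

We have shown that remote nucleation in the rotating-squares model has no amplitude threshold and no energy penalty for distance. The optimal cost is the static barrier, and the site of the first nucleus can be prescribed. The thresholds observed in [5] therefore belong to the two-impact protocol.

The results have the following limits:

- They establish the existence of drives, without an explicit waveform or a bound on duration. A weak drive may be very long and may tolerate very little damping.
- We do not prove that a given nucleus grows spontaneously once the drive stops.
- The perimeter forces in Corollary 3 need not be weak, and its energy bound covers only the stated case.
- We do not lock the boundary rotations, as the collision simulations of [5] do.

Finding short waveforms that approach the optimal cost is the natural next problem.

---

# Supplemental Information

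## 1. Energy shells and tools

Consider an analytic system $\dot Z=X+\sum_af_a(t)R_a$. It has *full rank* at a point if the Lie algebra generated by $X$ and the $R_a$ spans the tangent space there. We use three standard theorems [10–12].

- **Nagano.** Each orbit of these vector fields is an immersed analytic submanifold whose tangent space is the span of the Lie algebra.
- **Krener.** At a point of full rank, the set reachable within any positive time, under any positive bound on $|f_a|$, has nonempty interior.
- **Lobry–Bonnard.** Suppose the manifold is connected, the rank is full everywhere, and the flow of $X$ is complete and preserves a finite smooth positive measure. Then any point can be steered to any other, under any positive bound on $|f_a|$.

Call a set *thin* if it lies in a finite union of submanifolds of codimension at least two. A closed thin set does not disconnect a connected manifold. The points whose trajectories under a smooth flow meet a thin set form a null set.

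From now on, $X$ is the free vector field of (1) and $\varphi_t$ is its flow. Let $E$ be a regular value of $V$; such values are dense by Sard's theorem. For a component $\mathcal W$ of $\{V<E\}$, the *shell*

$$\Sigma=\{(q,\dot q):q\in\overline{\mathcal W},\ H=E\}$$

is a compact connected hypersurface. The flow preserves $\Sigma$ and its Liouville measure.

Set $P=\mathsf m^{1/2}\dot q_A$. A *workless drive* has the form

$$F=\sum_af_a(t)\,\mathsf m^{1/2}J_aP,$$

where the $J_a$ form a basis of the antisymmetric matrices. It satisfies $F\cdot\dot q_A=0$, so it preserves $\Sigma$. Small $f_a$ give small $F$.

Write $\mathsf K(a+ib)=a+iK_1b$, $\langle a,b\rangle=\mathrm{Re}(\bar ab)$, and $z_k'=dz_k/d\theta_k$. The hinge from $j$ to $k=j+d$ exerts on $k$ the force and torque

$$-d\,\mathsf Kg_h,\qquad -w'(y_h)+\langle\mathsf Kg_h,z_k'\rangle.\tag{S1}$$

Local computations below are made before the identifications of the main text. Their conclusions pass to the quotient.

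## 2. The bracket condition

**Lemma 1.** *In both geometries, the system with unrestricted drives on $A$ has full rank at every state. The workless system on $\Sigma$ has full rank wherever $P\ne0$.*

*Proof.* Let $\mathcal M$ be a small connected piece of the orbit through the point. Call a vector field *tangent* if it is tangent to $\mathcal M$. Tangent fields are closed under brackets and under linear combinations with analytic coefficients. If $fY$ is tangent and the analytic function $f$ is not identically zero on $\mathcal M$, then $Y$ is tangent by continuity.

*Step 1: the actuated squares.* With $a=-\mathsf m^{-1}\nabla V$, set

$$X_0=\sum_{k\notin A}\big(\dot q_k\cdot\partial_{q_k}+a_k(q)\cdot\partial_{\dot q_k}\big).$$

For unrestricted drives, the fields $\partial_{\dot q_A}$ are tangent. So are their brackets with $X$, which are $\partial_{q_A}$. Hence $X_0$ is tangent.

For workless drives, use as coordinates $q$, the velocities outside $A$, and $\omega=P/|P|$. The length $\rho=|P|>0$ is determined by the energy and does not depend on $\omega$. The control fields span all directions along the $\omega$-sphere. Modulo these directions,

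$$X=\rho\,(\mathsf m^{-1/2}\omega)\cdot\partial_{q_A}+X_0 .$$

Bracketing once and twice with the rotation generated by $J$ gives the first term with $\omega$ replaced by $J\omega$ and by $J^2\omega$. The vectors $J\omega$ span $\omega^\perp$, and $\omega\cdot J^2\omega=-|J\omega|^2$. Thus all the fields $\partial_{q_A}$ are tangent, and so is $X_0$.

Call a square *driven* if it belongs to $A$ or if all its position and velocity coordinate fields are tangent. Steps 2 and 3 prove the following rule:

> If a driven square $j$ has at most two neighbors not yet known to be driven, then they are driven.

Let $U$ be the set of these neighbors, and write $d_k=k-j$. For each coordinate $x$ of $q_j$, take $[\partial_x,X_0]$ and remove the components on driven squares. This leaves the tangent field

$$Y_x=\sum_{k\in U}\partial_xa_k\cdot\partial_{\dot q_k}.$$

*Step 2: rotations of the neighbors.* By (2) and (S1), $Y_{\theta_j}$ depends on $\theta_j$ through a linear combination of $1$, $\cos\theta_j$, $\sin\theta_j$ and the functions $e^{\lambda\theta_j}$. Repeated brackets with $\partial_{\theta_j}$, combined with constant coefficients, isolate each exponential. Hence

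$$\sum_{k\in U}e^{\lambda\theta_k}\partial_{\dot\theta_k}\qquad(\lambda=\alpha,\,2\alpha)$$

are tangent. If $U=\{k\}$, this gives $\partial_{\dot\theta_k}$. If $U=\{k,l\}$, the determinant of the two fields vanishes only where $\theta_k=\theta_l$. We therefore obtain both $\partial_{\dot\theta_k}$ and $\partial_{\dot\theta_l}$, unless $\theta_k\equiv\theta_l$ on $\mathcal M$.

Suppose this identity held. Applying $X_0$ twice shows that the total torques on $k$ and $l$ agree on $\mathcal M$. Also $z_k'=z_l'$, because $\sigma_k=\sigma_l$. Differentiating the equality of torques along $\xi_j$, in any direction $\nu\in\mathbb C$, gives

$$\big\langle\mathsf K\big((\bar d_k-\bar d_l)\nu\big),\,z_k'\big\rangle=0 .$$

This is impossible, since $d_k\ne d_l$, $\mathsf K$ is invertible, and $z_k'\ne0$.

*Step 3: translations of the neighbors.* We may now discard the angular components of each $Y_x$. The two components of $\xi_j$, together with the first two derivatives in $\theta_j$, give the tangent vectors

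$$\sum_{k\in U}d_k\,\mathsf K(\bar d_k\nu+\zeta)\cdot\partial_{\dot\xi_k},\qquad\nu,\zeta\in\mathbb C.$$

All $\zeta$ occur because $z_j'$ and $z_j''=-z_j$ span $\mathbb C$ over $\mathbb R$. Since $|U|\le2$ and the $d_k$ are distinct, the map $(\nu,\zeta)\mapsto(\bar d_k\nu+\zeta)_{k\in U}$ is onto. Thus every $\partial_{\dot\xi_k}$ is tangent. Finally, $[\partial_{\dot q_k},X_0]=\partial_{q_k}$, which proves the rule.

*Step 4: the whole sample.* In a periodic sample, the rule adds one column after another.

In a free sample, apply the rule upward along the first column. This drives that column and its right neighbors. The next column then contains two adjacent driven squares.

Any driven square in this next column that has a driven vertical neighbor has at most two undriven neighbors. The rule therefore spreads through the column and to its right neighbors. Induction over the columns completes the proof. ∎

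## 3. Proof of Theorem 1

Since $\dot H=F\cdot\dot q_A$, every drive has $W\ge\max H-H(Z)$. This gives the lower bound.

For the upper bound, write $B=B(Z,Z')$ and choose a regular value $E\in(B,B+\varepsilon/3)$. Both states lie in the region $\mathcal D=\{q\in\mathcal W,\ H<E\}$ enclosed by a single shell $\Sigma$.

*Charging.* By Lemma 1 and Krener's theorem, a short drive from $Z$ reaches an open subset of $\mathcal D$. We can keep it inside $\mathcal D$, with $|F|\le\eta$ and $\int|F\cdot\dot q_A|\,dt<\varepsilon/3$.

Next apply $F=\gamma\dot q_A$, with $\gamma>0$ small enough that $|F|\le\eta$ on $\overline{\mathcal D}$. Its power is nonnegative, and its flow has constant positive divergence. The points that remain in $\mathcal D$ forever form a forward-invariant set of finite volume. The flow multiplies this volume by a factor greater than one, so the set is null.

The set $\Sigma\cap\{P=0\}$ has codimension at least three in $\Sigma$. Hence almost every point of our open set is carried to a state $Z_1\in\Sigma$ with $P\ne0$. The energy supplied so far is less than $E-H(Z)+\varepsilon/3$.

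*Discharging.* Apply the same construction to $Z'$ with its velocities reversed, and then reverse time. This gives a drive to $Z'$ from some $Z_2\in\Sigma$ with $P\ne0$. Its power is nonpositive except in the short final stage, so it supplies less than $\varepsilon/3$.

*Steering.* Let $\Sigma'\subset\Sigma$ be the set where the workless system has full rank. It is open, and by Nagano's theorem it is a union of orbits, hence invariant. By Lemma 1 it contains the dense connected set $\Sigma\cap\{P\ne0\}$, so it is connected. It has finite Liouville measure. The Lobry–Bonnard theorem therefore gives a workless drive from $Z_1$ to $Z_2$ with $|F|\le\eta$.

Concatenating charging, steering and discharging gives $H\le E$ and $W<B-H(Z)+\varepsilon$. ∎

## 4. Proof of Theorem 2

We construct a motion whose first nucleus forms *somewhere*, in such a way that the same event can be produced from every position of the actuators. A lattice symmetry then moves the event to the target.

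A *placement* is an image of $A$ under a lattice symmetry. There are finitely many placements. Let $O$ be the open set of states with no complete copy of $S$.

### 4.1 Local steering along free motions

Call a state of $\Sigma$ *regular* if its free motion has two properties:

- No $y_h(t)$ is identically equal to $y_c$ or to a zero of $w''$.
- For every square $j$, the vectors $\dot q_j,\ddot q_j\in\mathbb R^3$ are linearly independent at some time.

Free motions are analytic, and the zeros of $w''$ are isolated. Along a regular motion, therefore, the conditions $y_h\ne y_c$, $w''(y_h)\ne0$ and linear independence fail only at isolated times. The regular set is open and invariant.

Its complement is thin. To see this, discard the zero-velocity set, which is thin. The rest of $\Sigma$ is a bundle of velocity spheres over $\mathcal W$. A nonregular state satisfies one of three conditions:

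- $y_h=y_*$ and $\dot y_h=0$, for some $h$ and one of finitely many values $y_*$;
- $a_j\ne0$ and $\dot q_j\in\mathbb Ra_j$, for some $j$;
- the force on some square $j$ vanishes.

Each condition has codimension two. For the last, this holds because the force depends on $\xi_j$ through an invertible linear map. The regular set is thus connected, dense and of full measure.

**Lemma 2.** *Let $Z\in\Sigma$ be regular, and suppose $\varphi_tZ\in O$ for $0\le t\le\tau$, where $\tau>0$. There are neighborhoods of $Z$ and $\varphi_\tau Z$ in $\Sigma$ with the following property. For every placement, each point of the first can be steered to each point of the second, inside $O$, by a workless drive with $|F|\le\eta$.*

*Proof.* Fix a placement, again called $A$. We show that the differential of the endpoint map at $f=0$ is onto the tangent space of $\Sigma$.

Every linear functional of the final variation has the form

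$$\chi\cdot\mathsf m\,\delta\dot q-\dot\chi\cdot\mathsf m\,\delta q,\qquad\text{where}\quad\mathsf m\ddot\chi=-\nabla^2V(q(t))\,\chi.\tag{S2}$$

Along the linearized driven motion, its time derivative is $\chi_A\cdot\delta F$. The solution $\chi=\dot q$ represents $dH$. It suffices to show that a functional annihilating all endpoint variations is a multiple of this one.

For such a functional, $(\mathsf m^{1/2}\chi_A)\cdot JP=0$ at all times and for every antisymmetric $J$. Hence $\chi_A=\mu(t)\dot q_A$ wherever $\dot q_A\ne0$.

Choose a square $b$ in the middle line of $A$, so that all its neighbors belong to $A$. Choose a time interval on which $\dot q_b$ and $\ddot q_b$ are independent and every $w''(y_h)$ is nonzero. Both $\chi$ and $\dot q$ solve the equation in (S2). Comparing their equations at $b$ gives

$$\ddot\mu\,\dot q_b+2\dot\mu\,\ddot q_b=0 .$$

So $\mu$ is constant on this interval, and the solution $\tilde\chi=\chi-\mu\dot q$ vanishes there on $A$.

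Suppose $\tilde\chi$ vanishes on a square $j$ and on all its neighbors except $k$. By (S1), the force equation at $j$ gives $\delta g_h=0$ for the hinge between them. The torque equation then gives $w''(y_h)\,\delta\theta_k=0$. Hence $\delta\theta_k=0$, and then $\delta\xi_k=0$.

Proceeding line by line, $\tilde\chi=0$ everywhere on the interval, and therefore at all times. This proves surjectivity.

The implicit function theorem, with the initial state as a parameter, now supplies the two neighborhoods. The controls are small and the motion stays near the free arc. Intersecting the neighborhoods over all placements completes the proof. ∎

### 4.2 A common starting state

By Proposition 4(a), $E_S>0$. Take a state $Z_\circ=(0,v)$ with energy $E_S$ in which every square is moving.

For each placement, follow the flow of $F=\gamma\dot q_A$ backward from $Z_\circ$ for a short time, with $\gamma$ small. The motion stays in $O$, close to $q=0$, and ends with energy below $E_S$. The same holds, for all placements, from every $Z$ in a neighborhood of $Z_\circ$.

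Call the earlier state $Z^-$. Its configuration is close to zero, so $B(0,Z^-)=H(Z^-)<E_S$. By Theorem 1, we can reach $Z^-$ from rest while keeping $H<E_S$, and hence inside $O$. Continuing to $Z$ gives a total cost below $H(Z)+\varepsilon/2$.

Choose a regular value $E\in(E_S,E_S+\varepsilon/2)$ close enough to $E_S$ that the shell $\Sigma$ surrounding the rest state meets this neighborhood. Choose a regular state $Z_*$ in the intersection. For every placement, $Z_*$ can be reached from rest inside $O$, with $|F|\le\eta$ and $W<E_S+\varepsilon$.

### 4.3 Reaching a nucleus from every placement

Consider the states that, for every placement, can be reached from $Z_*$ inside $O$ by a workless drive with $|F|\le\eta$. Let $G$ be the interior of this set in $\Sigma$. By Lemma 2, $G$ is nonempty.

**Claim.** *The states of $G$ whose forward free motion leaves $O$ have positive measure.*

Suppose not. Then almost every $Z\in G$ is regular and stays in $O$. Lemma 2 gives $\varphi_tZ\in G$ for all $t>0$.

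The flow preserves a finite measure, so $\varphi_t(G)$ and $G$ differ by a null set. Both are open, so their closures coincide. Thus $\overline G$ is invariant, forward and backward in time.

Let $Z\in\overline G$ be regular. Its trajectory lies in $\overline O$. It contains a short arc on which no hinge angle equals $y_c$, and this arc lies in $O$. Apply Lemma 2 to the arc. The initial neighborhood meets $G$, so the whole final neighborhood lies in $G$. By invariance, $Z$ is an interior point of $\overline G$.

The regular points of $\overline G$ therefore form a nonempty, open and closed subset of the connected regular set. Hence $\overline G=\Sigma$.

But $E>E_S$, so $\mathcal W$ contains a configuration with a complete copy. Increasing all rotations slightly makes its threshold inequalities strict. This gives a state of $\Sigma$ outside $\overline O$, a contradiction. The claim follows.

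### 4.4 Moving the nucleus to the target

The sets $\{y_h=y_{h'}=y_c\}$, for $h\ne h'$, and $\{y_h=y_c,\ \dot y_h=0\}$ are thin in $\Sigma$. By the claim, some state in $G$ has a free motion that leaves $O$ and never meets these sets.

At its first exit, some copy $S'$ becomes complete. Every copy complete at that moment contains a hinge exactly at $y_c$, since otherwise it would have been complete earlier. There is only one such hinge, so all these copies share it. That hinge crosses $y_c$ at nonzero speed.

Choose a lattice symmetry that maps $S'$ to $S_*$. Produce the event just described using the placement that this symmetry maps to $A$. Now apply the symmetry to the entire motion. The rest state, the force bound and the cost are unchanged, the drive acts on $A$, and the first nucleus is $S_*$. ∎

## 5. Proof of Proposition 4

### 5.1 A nucleus of fixed size

Choose $\delta\in(0,y_c)$ such that $w(y)>0$ for $0<|y|\le\delta$. On any path to a complete copy, there is a first moment at which $\max_h|y_h|=\delta$. At that moment, $V\ge\min\{w(\delta),w(-\delta)\}>0$.

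For the upper bound, rotate every square touching $S$ from $0$ to $y_c/2$, keeping all centers fixed. The energy along this path does not depend on the size of the surrounding lattice.

For a building block, the four inner hinges have $g_h=e(\theta)$ and $y_h=2\theta$. The eight outer hinges have $g_h=\tfrac12\big(e(\theta)\pm is(\theta)\big)$ and $y_h=\theta$. Summing their energies gives (3).

### 5.2 Large domains

We use a thin plate of the new phase, as in the theory of coherent inclusions [19], oriented along a diagonal.

In Cartesian coordinates $(x_1,x_2)$, put $p=x_1+x_2$ and $p'=x_1-x_2$. Let $Q=\{|p|\le1,\ |p'|\le L\}$. Take the displacement field $\xi=(1+i)f(p,p'/L)$, with $f$ real, smooth and compactly supported. For $r\ge1$, define the lattice configuration

$$\theta_j=\theta_R\max\{0,\,1-\mathrm{dist}(j,rQ)\},\qquad\xi_j=r\,\xi(j/r).$$

Let $\chi$ be the indicator function of $[-1,1]^2$, and let $f_1,f_2$ be the partial derivatives of $f$. Away from the boundary of $rQ$, the horizontal and vertical gaps are

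$$e_R\chi+(1\pm i)(f_1\pm f_2/L)+O(1/r).$$

The $O(r)$ hinges near that boundary have bounded energy. A Riemann sum gives $V=Ir^2+O(r)$, where

$$I=\frac L2\int_{\mathbb R^2}\Big[(f_1+e_R\chi)^2+K_1f_1^2+\frac{1+K_1}{L^2}f_2^2-2\Delta\chi\Big].$$

The functions $f_1$ are dense in $L^2(\mathbb R^2)$: a function orthogonal to all of them is independent of its first argument, and hence zero.

Choose $f_1$ close to $-e_R\chi/(1+K_1)$, and then choose $L$ large. The integral is then close to $4\big[K_1e_R^2/(1+K_1)-2\Delta\big]$, which is negative by (4). So $I<0$.

Join the rest configuration linearly to the configuration with $r=1$, and then increase $r$. The energy is continuous and tends to $-\infty$, so it has a finite maximum $\bar E$.

When $r$ reaches a fixed multiple of $\ell$, the domain contains an $\ell\times\ell$ block of Phase *R*. The whole deformation then has diameter $O(\ell)$. This proves the first assertion of part (b).

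### 5.3 Complete transformation

For a front at position $p_0$, set $p_j=n+m$ and

$$\theta_j=\theta_R\min\{1,(p_0-p_j)_+\},\qquad\xi_j=(1+i)\frac{e_R}{1+K_1}(p_0-p_j)_+ .$$

Hinges ahead of the front have zero energy. Each hinge behind it has energy $K_1e_R^2/[2(1+K_1)]-\Delta$, which is negative by (4). In a sample of diameter $D$, the hinges at the front contribute $O(D)$.

Use the following path, in which $c,c'>0$ are independent of $D$.

1. Grow the domain of Section 5.2 near the center until $r$ is a small fixed multiple of $D$. The energy stays below $\bar E$ and ends below $-cD^2$.
2. Advance the front through a fixed fraction of the sample, without touching the deformation of step 1. The two energies add, so $V\le-cD^2+O(D)$. The front ends with energy below $-c'D^2$.
3. Reverse step 1. Throughout, $V\le\bar E-c'D^2$.
4. Advance the front through the rest of the sample. Throughout, $V\le-c'D^2+O(D)$.
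5. Move the centers linearly to $\xi_j=-e_Rj$. Every gap shrinks linearly to zero, so $V$ does not increase.

For large $D$, this path joins Phase *C* to Phase *R* with $V\le\bar E$. ∎
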